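\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}
\title{Hexagon tilings and a special representation theorem for the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A stationary random pattern in Euclidean space may look nothing like a lattice, and yet, if it has no symmetries, a lattice can always be read off from it. On the line this is Ambrose's representation of a flow as a flow under a function \cite{Amb}. In $\R^d$ it is Katok's special representation theorem \cite{Kat}: on the orbits of a free ergodic action one can measurably draw a bi-Lipschitz copy of $\Z^d$, with distortion as close to $1$ as one likes. Slutsky \cite{Slu} proved a Borel version, and Tim\'ar \cite{Tim} constructed grids as factors of point processes. These proofs use amenability. One draws the lattice in large regions and repairs it near their negligible boundaries.

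In the hyperbolic plane $\H$ no region has negligible boundary. One can still extract a Voronoi tiling from any free action, and such planar structures lead to the treeability theorem of \cite{CGMT}, but their combinatorics is irregular. In the other direction, Kenyon \cite{Ken} showed that regular combinatorics leaves room for a good deal of randomness. By gluing trees of hexagons he built isometry-invariant measures on tilings of $\H$ by right-angled hexagons of varying shape.

We show here that, once the angles are allowed to vary too, hexagon tilings are present in \emph{every} free action.

Let $G$ be the isometry group of $\H$ or its identity component $\mathrm{PSL}_2(\R)$. Let $T_0$ be the tiling by regular right-angled hexagons. A \emph{hexagon tiling} is a locally finite family of complete geodesics, no three through a point, which cuts $\H$ into convex hexagons. It is \emph{$K$-regular} if it is the image of $T_0$ under a $K$-bi-Lipschitz homeomorphism of $\H$.

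\begin{theorem}\label{main}
There is an absolute constant $K$ with the following property. For every essentially free measure-preserving action of $G$ on a standard probability space $X$, there is a measurable $G$-equivariant map which assigns to almost every $x\in X$ a $K$-regular hexagon tiling.
\end{theorem}

For example, a deterministic rule commuting with isometries turns a Poisson process in $\H$ into a bounded distortion of $T_0$, without a single defect. We know of no earlier construction of a regular tiling even in this case. The theorem assumes no mixing, entropy or spectral gap, and it uses no extra randomness.

Let $\Gamma\subset G$ be the group of symmetries of $T_0$, a $(2,4,6)$ triangle group, and let $G_0\subset G$ be the stabilizer of a point. The quotient $X/G_0$ is a measured lamination by hyperbolic planes. Theorem \ref{main} gives the hyperbolic counterpart of the theorems of Ambrose and Katok.

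\begin{corollary}\label{special}
For every such $X$ there are a free probability measure preserving action of $\Gamma$ on a cross-section $Y\subset X$, and a measurable isomorphism from the suspension $(Y\times\H)/\Gamma$ to $X/G_0$ which is $K$-bi-Lipschitz on each leaf.
\end{corollary}

One cannot keep the right angles. Nor can one take $K$ close to $1$, as one can in $\R^d$.

\begin{theorem}\label{sharp}
Suppose that a random set of geodesics is an equivariant function of a Poisson process in $\H$, and that the expected number meeting a unit disk is finite. Then almost surely no two of them are perpendicular. Moreover there is a $K_0>1$ such that no $K_0$-regular hexagon tiling is an equivariant function of a Poisson process.
\end{theorem}

In particular no invariant measure on right-angled hexagon tilings, with tiles of finite mean perimeter, is a Poisson factor.

Here is the plan of the proof of Theorem \ref{main}. As in \cite{Ken}, we glue trees of hexagons along lines. The gluing is possible when, along every segment of every line, the numbers of hexagons on the two sides differ by a bounded amount. Section \ref{patchworks} makes these numbers agree up to a small fraction. The main difficulty is to remove the remaining error. In nonamenable settings approximate solutions need not give exact ones, as Kun's example for matchings shows \cite{Kun}. Section \ref{moves} gives a local move which, \emph{on average}, changes the count on one line and on no other. Any single use of it disturbs other lines, so in Section \ref{highways} we arrange for the disturbances to fall on longer and sparser segments, where they mostly cancel. Section \ref{tiling} runs through all these scales, altering each part of the plane only a bounded number of times.

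Several ideas are borrowed. Passing errors to ever smaller reserves is the method of iterative absorption \cite{BKLO}. The thinning in Section \ref{thinning} is Alon's repeated halving \cite{Alon}, and Lemma \ref{finite} is modelled on the sparse islands of G\'acs and of \cite{DRS}. For closed surfaces, related errors are corrected in \cite{KM} and \cite{LLM}, where one is free to change the surface. Our main tool is Bernshteyn's measurable local lemma \cite{Ber}.

\section{Factors}

\subsection{The local lemma}

Fix the action on $X$. A \emph{factor} is a Borel equivariant function defined on an invariant set of full measure. Everything constructed in Sections \ref{patchworks}--\ref{tiling} is a factor. The letters $c,C$ and the notation $O(\cdot)$ refer to positive absolute constants, unless a subscript shows a dependence.

The action has a cocompact cross-section \cite[Theorem 4.2]{KPV}. After adding finitely many translates of it, we have a factor set of frames in $\H$, with at least one and at most boundedly many in each unit disk. Each finite object below is specified by finitely many of these frames and finitely much further data. The objects of a given kind, taken modulo $G$, therefore form a standard Borel space. So we may choose elements of finite sets, and maximal independent sets in graphs of bounded degree \cite{KST}. For instance, we can cut every line of a family of bi-infinite paths into intervals of length between $\ell$ and $2\ell$.

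Applied to these Borel spaces, the measurable symmetric local lemma of \cite{Ber} reads as follows.

\begin{theorem}[Bernshteyn]
Consider a factor family of variables, each with a law on a finite set, all probabilities being rational with a common denominator. Consider a factor family of bad events, each depending on a bounded number of variables. Suppose that each event has probability at most $p$ when the variables are independent, and shares variables with at most $\Delta$ other events. If $p(\Delta+1)^8\le 2^{-15}$, then there is a factor assignment of values which avoids all the bad events.
\end{theorem}

We call this the \emph{local lemma}. Random choices below serve only to verify its hypothesis.

\subsection{Thinning}\label{thinning}

\begin{lemma}\label{thin}
Take a factor family of finite sets in which every element belongs to at most $50$ sets, and an integer $t\ge0$. There is a factor set $E$ such that every set $A$ of the family satisfies
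$$\tfrac12\,2^{-t}|A|-C\le |A\cap E|\le 2\cdot2^{-t}|A|+C.$$
\end{lemma}

\begin{proof}
We halve $t$ times. Suppose that $s$ halvings will remain after the present one, and put $g_s=\lceil 2^{s/2}g\rceil$ for a large constant $g$. Divide the surviving part of each $A$ into groups of size $g_s$ and a smaller remainder. Keep each element with probability $1/2$. A group is bad if the number kept differs from $g_s/2$ by more than $g_s^{2/3}$. Here $p\le2\exp(-2g_s^{1/3})$ and $\Delta\le50g_s$, so the local lemma applies. A set of size $m$ is reduced to a size within $mg_s^{-1/3}+g_s$ of $m/2$. The lemma follows because $\sum_s g_s^{-1/3}$ is small and $\sum_s2^{-s}g_s$ is finite.
\end{proof}

\section{Patchworks}\label{patchworks}

\subsection{Hextrees}

Until Section \ref{straight} hexagons are topological, with sides alternately red and blue. Following \cite{Ken}, a \emph{hextree} is a union of hexagons glued along their blue sides in the pattern of the $3$-regular tree.

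A disk bounded by $N\ge3$ red arcs alternating with $N$ blue arcs can be cut into $N-2$ hexagons by further blue arcs. Collapsing each red arc to a point identifies these dissections with the triangulations of an $N$-gon, so we refer to the disk as an $N$-gon. The number of hexagons along a red arc is the number of triangles at the corresponding vertex.

A \emph{patchwork} consists of the following data. A topological plane is cut into hextrees by a locally finite family of disjoint, properly embedded red \emph{lines}. The hextrees are colored black and white, with different colors on the two sides of each line. Some red sides are declared to be \emph{defects}. On each line, the remaining black sides are matched with the remaining white sides by an order-preserving bijection.

A matched pair is an \emph{edge} of the line. Two hexagons are adjacent if they share a blue side or an edge, and distances in a patchwork refer to this adjacency. In a factor patchwork every hexagon also has a location in $\H$.

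\subsection{An approximate tiling}

\begin{lemma}\label{approx}
For every $R$ there is a factor patchwork with at most $8$ defects in each ball of radius $R$. Its location map is a quasi-isometry to $\H$, with constants depending only on $R$.
\end{lemma}

\begin{proof}
Let $n$ be large in terms of $R$.

\emph{A map with large degrees.}
Put $r=10\log n$ and take an $r$-separated, $(r+1)$-dense factor set of points. Form its Delaunay tessellation, and triangulate any cell with more than three sides. Each triangle is inscribed in a circle and has sides of length at least $r$. The angle $\phi$ between a side and the radius at one of its ends satisfies $\cos\phi\ge\tanh(r/2)$. Hence all angles are $O(n^{-5})$, and all vertex degrees lie between $cn^5$ and $Cn^{20}$. A cycle of the dual graph surrounds a finite set of vertices, and it crosses at least $cn^5$ edges at any extreme point of the convex hull of that set. So the dual graph has girth at least $cn^5$.

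Take a maximal disjoint family of connected sets of $n$ triangles, and attach each leftover component to a neighboring set. The resulting clusters have between $n$ and $4n^2$ triangles, so they induce trees in the dual graph. Erase the edges inside clusters. Fewer than $4n^2$ consecutive edges are erased at any vertex. We obtain a planar map $\cM$, quasi-isometric to $\H$, whose vertex and face degrees all lie in $[n,n^{21}]$. No edge occurs twice around a face.

\emph{Lines.}
Declare each edge of $\cM$ open or closed with probability $1/2$. Give a corner of $\cM$ weight $2$ if its two edges have the same state, and weight $1$ otherwise. At each vertex or face, of degree $m$ say, we require that the number of open edges and the number of corners of weight $2$ be within $m^{2/3}$ of $m/2$, and that no run of edges in the same state be longer than $m^{2/3}$. The local lemma provides this, since $p\le C\exp(-cn^{1/3})$ and $\Delta\le3n^{21}$.

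The open edges contain no cycle, and neither do the duals of the closed edges. Indeed both graphs have minimum degree at least $3$, so a cycle of either kind would surround a cycle of the other kind, and so on indefinitely. Our lines are the usual interfaces between these two forests. They pass once through each corner of $\cM$. Color the thickened open trees black and the thickened dual trees white. Cut the black regions across the open edges, and the white regions across the duals of the closed edges. This gives a black polygon at each vertex and a white polygon in each face.

\emph{Hexagons.}
Let $w(\sigma)$ be the total weight of the corners on a red arc $\sigma$ of one of these polygons. If $\sigma$ has $k$ corners, then $w(\sigma)=2$ for $k=1$ and $w(\sigma)=2k-2$ for $k\ge2$. Thus $2\le w(\sigma)\le Cm^{2/3}$. The number $N$ of red arcs of the polygon and the sum $E=\sum_\sigma(w(\sigma)-2)$ are both $m/2+O(m^{2/3})$.

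Triangulate the polygon by a fan, choosing $\sigma$ as apex with probability $(w(\sigma)-2)/E$. A fan has $N-2$ triangles at its apex, one at each neighbor of the apex, and two at every other vertex. If $\sigma^\pm$ are the neighbors of $\sigma$, the mean number of hexagons along $\sigma$ is therefore
$$2+\frac{(N-4)(w(\sigma)-2)-(w(\sigma^-)-2)-(w(\sigma^+)-2)}{E}=w(\sigma)\bigl(1+O(n^{-1/3})\bigr).$$

Cut the lines into intervals of $\ell$ to $2\ell$ corners, with $\ell$ large in terms of $n$. Assign each red arc to an interval containing one of its corners. The two sides of an interval see the same corners. So the numbers $B$ and $W$ of black and white hexagon sides assigned to it have the same mean, up to a factor $1+O(n^{-1/3})$. The local lemma, with $p\le C\exp(-c_n\ell^{1/3})$ and $\Delta\le C_n\ell$, keeps both within $\ell^{2/3}$ of their means. Thus $|B-W|\le \min(B,W)/t$ in every interval, where $t=\lfloor cn^{1/3}\rfloor$.

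\emph{Defects.}
On the more numerous side of each interval choose $|B-W|$ disjoint windows of $t$ consecutive red sides. Pick one defect uniformly in each window, and match the other sides in order. Changing the picks moves the partner of a side on the less numerous side by at most one position, so it changes distances by at most a factor $2$.

Fix one set of picks for reference. A reference ball of radius $2R$ has at most $V=V(R)$ red sides. The event that it contains $9$ defects has $p\le(V/t)^9$ and $\Delta\le tV^2$, so the local lemma applies when $n$ is large.

Finally, locate each hexagon at a vertex of $\cM$ incident to its polygon. Adjacent hexagons lie in polygons at bounded distance in $\cM$, and hexagons in neighboring polygons are at bounded distance in the patchwork. The bounds depend only on $n$ and $\ell$.
\end{proof}

\section{Local moves}\label{moves}

\subsection{A patch}

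Take a disk bounded by $20$ red arcs, the \emph{legs}, alternating with $20$ blue arcs. Divide the legs into four groups $L_1,L_2,L_3,L_4$ of five consecutive legs. Put a vertex in the middle of each of the four blue arcs which separate the groups.

Join these four vertices in pairs by two disjoint red \emph{inner arcs} $a$ and $b$, which cut off $L_2$ and $L_4$ respectively. The disk falls into a $12$-gon, the \emph{core}, and two $6$-gons, the \emph{wings}. An \emph{ordinary state} is a triangulation of these three polygons in which each inner arc has equally many hexagons on its two sides. It is an edge-to-edge tiling of the disk by $18$ hexagons. A \emph{switched state} is defined in the same way, with inner arcs which cut off $L_1$ and $L_3$ instead.

The vector $q\in\Z^{20}$ of a state lists the numbers of hexagons along the legs, with a plus sign on $L_1\cup L_3$ and a minus sign on $L_2\cup L_4$. The core has $30$ red sides and the wings together have $24$. So $\sum_jq_j$ equals $6$ in ordinary states and $-6$ in switched states. Let leg $1$ belong to $L_1$. We call it the \emph{main leg}, and the others \emph{side legs}.

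\begin{lemma}\label{patch}
There are ordinary states with $q_1=1$, $q_1=2$ and $q_1=3$. There are a rational law $\pi$ on ordinary states, whose mean vector $\bar q$ has $\bar q_1=2$, and a rational law $\pi'$ on all states with mean vector $\bar q-(c_0,0,\dots,0)$, where $0<c_0\le1$.
\end{lemma}

\begin{proof}
Consider first the ordinary states with just one triangle on each side of each inner arc. In these we may triangulate the decagon $L_1\cup L_3$ and the pentagons $L_2$, $L_4$ as we please. This gives the three values of $q_1$. Hence there is a rational law $\pi$ with $\bar q_1=2$ which charges all ordinary states.

Suppose that $\sum_jh_jq_j$ is constant on ordinary states. Flipping the diagonal of a quadrilateral $ijkl$ in the decagon or in a pentagon gives $h_i+h_k=h_j+h_l$. In a polygon with at least five vertices we can exchange $i$ for a neighbor while keeping $j,k,l$ fixed. So $h$ is constant on each of $L_1\cup L_3$, $L_2$ and $L_4$. A state with two triangles on each side of $a$ has one hexagon side fewer on $L_1\cup L_3$ and one fewer on $L_2$, so the first two constants agree. The same argument for $b$ shows that $h$ is constant.

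The ordinary vectors thus affinely span the hyperplane $\sum q_j=6$, and $\bar q$ is in the relative interior of their convex hull. The switched vectors lie below this hyperplane. So every point near $\bar q$ and below the hyperplane is a convex combination of state vectors.
\end{proof}

Fix a \emph{default} ordinary state, with vector $q^0$ and with one hexagon on each side of each inner arc. Its hexagons are adjacent in the pattern of a tree. Its two inner arcs are called \emph{pins}. Mark one red side on each leg, and the core side of each pin. These $22$ marked sides are the \emph{contacts}. We say that a leg or pin lies in an interval of a line if its contact does.

A \emph{placement} is a copy of the default state in a patchwork, with no defect within distance $3$. Its contacts lie on $22$ different lines. Its \emph{sign} $\tau$ is $+1$ if its core is black and $-1$ otherwise. Consider an edge with no defect within distance $25$. For each $j$ and each sign, exactly two placements have their $j$th contact on this edge: the sign determines the hexagon of the contact, which can be laid down in two ways, and the rest is forced.

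\begin{lemma}\label{forest}
For a family of placements at mutual distance at least $3$, the bipartite graph joining each placement to its $22$ lines is a forest. In particular only $O(1)$ placements have contacts on two given lines.
\end{lemma}

\begin{proof}
Let $\cF$ be the graph whose vertices are the lines, each blue side joining the lines at its two ends. Each hextree contributes a copy of the Farey triangulation, and the copies are attached at vertices in the pattern of a tree. So every cycle of $\cF$ lies in one copy and bounds a triangulated polygon. The blue sides of a placement $P$ form a connected subgraph $\cF_P$ on its $22$ lines, and these subgraphs are edge-disjoint.

A cycle in the bipartite graph would give a cycle in $\bigcup\cF_P$ not contained in a single $\cF_P$. Take a shortest such cycle. Some two consecutive edges of it are sides of one hexagon. By the separation they belong to the same $P$. The hexagons of $P$ in a given hextree form a subtree, so this hexagon belongs to $P$, and so does its third blue side. Either the cycle is a triangle in $\cF_P$ or the third side shortens it. Both are contradictions.
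\end{proof}

\subsection{Sites}

From now on $D$ is a sufficiently large absolute constant; the constants $c,C$ do not depend on it. Take the patchwork of Lemma \ref{approx} with $R=10D$. Cut the lines into \emph{double blocks} of $2D$ to $4D$ edges, and halve each one into two \emph{blocks}. Assign each defect to the block of a nearest edge.

\begin{lemma}\label{sites}
We can declare each block loud or quiet, and choose a family of placements, called \emph{sites}, at mutual distance at least $3$, so that the following hold.
\begin{enumerate}[(i)]
\item Every double block contains a loud block. All defects and all legs of sites lie in loud blocks. All pins of sites lie in quiet blocks.
\item For each loud block $b$, each $j\le20$ and each sign, the number of sites of that sign with $j$th leg in $b$ is $c_1|b|+O(D^{2/3})$. Here $|b|$ is the number of edges of $b$, and $c_1>0$ is absolute.
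\end{enumerate}
\end{lemma}

\begin{proof}
In each double block choose one half at random, and call it quiet unless it has a defect. All other blocks are loud. Toss a fair coin for every placement, and select a placement if its coin is the only head among the placements within distance $2$ of it. With one more independent variable per placement, we lower all the selection probabilities to the same absolute constant $p_0$. A site is a selected placement with its legs in loud blocks and its pins in quiet blocks.

Fix $b$, $j$ and the sign, and count the relevant placements which would be sites if $b$ were loud. At most $8$ defects can affect this count. By Lemma \ref{forest}, each block on another line is met by $O(1)$ of these placements. So all but $O(1)$ edges of $b$ carry two placements which each succeed with probability $2^{-21}p_0$, and the mean count is $2^{-20}p_0|b|+O(1)$. The count depends on $O(D)$ variables, each of which changes it by $O(1)$. By the bounded differences inequality, a deviation of $D^{2/3}$ has probability $p\le2\exp(-cD^{1/3})$. Since $\Delta=O(D^2)$, the local lemma applies.
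\end{proof}

Give a defect \emph{charge} $+1$ if it is black and $-1$ if it is white. If a site of sign $\tau$ is put in a state with vector $q$, its $j$th leg $x$ acquires the charge $\tau(q_j-q_j^0)$. This is the resulting excess of black over white sides along the leg. We write this charge as
$$f_x+\xi_x,\qquad f_x=\tau(\bar q_j-q_j^0),\qquad \xi_x=\tau(q_j-\bar q_j).$$
Only $\xi_x$ depends on the state. In (ii) the two signs nearly cancel, so every block $b$ satisfies
\begin{equation}\label{small}
\sum_{x\in b}f_x=O(D^{2/3}).
\end{equation}
Our goal is to choose states so that the charges cancel along the lines.

\section{Highways}\label{highways}

\subsection{Construction}

Put
$$d=\lceil D^{3/4}\rceil,\quad D_k=4^{22k}D,\quad k_i=2^i\lceil\sqrt D\rceil\ \ (i\ge0),\quad k_{-1}=0,$$
$$M=3000,\qquad \rho_i=100Mi^2.$$
Since $D$ is large, we have
\begin{equation}\label{ball}
D^{\rho_i+1}\le 2^{k_{i-1}/2}\qquad\text{for all }i\ge1.
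\end{equation}

Let $\cP_0$ be the partition of the lines into blocks. Choose successively coarser partitions $\cP_1,\cP_2,\dots$ into unions of double blocks, the intervals of $\cP_k$ having between $D_k$ and $3D_k$ edges. By Lemma \ref{sites}, an interval of $\cP_k$ (a loud one, if $k=0$) contains the main legs of at least $cD_k$ sites of each sign. It contains at most $3D_k$ contacts in all.

First we use Lemma \ref{thin} to set aside some \emph{spare} sites. We do this so that each loud block contains at least $d+1$ of their main legs, and each block contains at most $Cd$ of their contacts.

We now build a hypergraph $\cG$ whose \emph{nodes} are intervals. The nodes of level $0$ are the loud blocks. The nodes of level $k\ge1$ are certain intervals of $\cP_k$, of two kinds, \emph{highways} and \emph{shelters}. Loud blocks and highways are called \emph{carriers}. They will transport charge, while shelters will keep it away from the pins.

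Each carrier of level $k$ will own $d$ sites of each sign, its \emph{exits}. An exit has its main leg in its owner, its side legs in highways of level $k+1$, and its pins in shelters of level $k+1$. These $21$ nodes are its \emph{targets}. Each node will be a target of at most $Cd$ exits. No site is used twice, and no spare site is an exit.

The hyperedges of $\cG$ are the exits, each joining its owner and its targets, and the spare sites, each joining the blocks of its $20$ legs. A node has fewer than $D$ neighbors. A path in $\cG$ projects to a walk without repeated edges in the forest of Lemma \ref{forest}. Hence \emph{$\cG$ has no cycles, and the nodes of any one component lie on different lines}.

The construction goes in stages $i=0,1,2,\dots$. At stage $i$ we label the intervals of $\cP_{k_i}$ at random. For $k_{i-1}<k\le k_i$, each of the labels ``highway $k$'' and ``shelter $k$'' has probability $4^{-k}$. With the remaining probability, which is at least $1-4^{-k_{i-1}}$, there is no label. The highways and shelters of level $k$ are the intervals of $\cP_k$ inside the intervals with the corresponding label.

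Let $k_{i-1}\le k<k_i$. A site is \emph{$k$-ready} if it is so far unused, its side legs lie in highways of level $k+1$, and its pins lie in shelters of level $k+1$. It is a \emph{$k$-candidate} if also its main leg lies in a carrier of level $k$.

\begin{lemma}\label{labels}
The labels of stage $i$ can be chosen so that, for $k_{i-1}\le k<k_i$:
\begin{enumerate}[(a)]
\item each interval of $\cP_k$ (loud, if $k=0$) contains the main legs of at least $c4^kD$ $k$-ready sites of each sign;
\item each interval of $\cP_{k+1}$ contains side legs or pins of at most $C4^kD$ $k$-candidates;
\item each interval of $\cP_{k_i+1}$ contains side legs or pins of at most $6\cdot4^{-k_i}D_{k_i+1}$ sites whose main leg is in a highway of level $k_i$;
\end{enumerate}
and, if $i\ge1$:
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item in the part of $\cG$ built before stage $i$, each ball of radius $\rho_i$ has fewer than $M$ nodes which lie in intervals labeled at stage $i$;
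\item among any $2^{k_{i-1}}$ consecutive intervals of $\cP_{k_i}$, fewer than $M$ are labeled.
\end{enumerate}
\end{lemma}

\begin{proof}
An interval of $\cP_k$ contains at most $Cd\sum_{j\le k}3D_k/D_j=O(dD_k/D)$ contacts of sites already used. So at least half of its main legs of each sign belong to unused sites.

By Lemma \ref{forest}, the sites with a contact on a given line have all their other contacts on different lines. Hence the count in (a) is a sum of independent indicators, with mean at least $cD_k4^{-21(k+1)}$. This is a constant times $4^kD$. If we ignore the label of the interval itself, the count in (b) is bounded by such a sum, with mean at most
$$6\cdot4^{-k}D_{k+1}\cdot 4^{-20(k+1)}=96\cdot4^kD.$$
For $k=k_{i-1}>0$ this uses (c) from the previous stage. The count in (c) has mean at most half the stated bound. By Chernoff's inequality, each requirement in (a)--(c) fails with probability at most $\exp(-c4^{k_{i-1}}D)$.

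The nodes of a ball in (d) lie on different lines, and by (\ref{ball}) there are at most $2^{k_{i-1}}$ of them. So each requirement in (d) and (e) fails with probability at most $(2^{k_{i-1}}4^{-k_{i-1}})^M=2^{-Mk_{i-1}}$.

Each event involves $O(D_{k_i})$ labels, and each label is involved in $O(D_{k_i}(k_i+2^{k_{i-1}}))$ events. Thus $\Delta+1\le D_{k_i}^4$. For $i=0$ we get $p(\Delta+1)^8\le\exp(-cD+C\sqrt D)$. For $i\ge1$ we have $D_{k_i}\le2^{89k_{i-1}}$, and so $p(\Delta+1)^8\le2^{(2848-M)k_{i-1}}$. In both cases the local lemma applies.
\end{proof}

By (a), (b) and Lemma \ref{thin}, we can thin the $k$-candidates so that each carrier of level $k$ keeps at least $d$ of each sign, while each node of level $k+1$ is a target of at most $Cd$. Each carrier takes exactly $d$ of each sign as its exits. This completes stage $i$. None of the constants depends on $i$.

\subsection{Pruning}

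Nodes created at different stages may overlap. A node of positive level is \emph{covered at stage $i$} if it was created before stage $i$ and lies in an interval labeled at stage $i$. Since the partitions are nested, the nodes of positive level which are never covered are pairwise disjoint.

The \emph{bad} nodes form the smallest set which contains all covered nodes, and which contains a carrier whenever two of its exits have a bad target. The other nodes are \emph{good}. An exit is \emph{working} if its owner and all its targets are good. Each good carrier has at least $d-1$ working exits of each sign.

We can discard bad highways, but the charge in a bad block still has to go somewhere. Link two bad blocks if they are joined by a path of at most two spare sites, and call the resulting components \emph{islands}.

\begin{lemma}\label{finite}
Almost surely all islands are finite.
\end{lemma}

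\begin{proof}
By (e), the nodes covered at stage $i$ have intensity $O(2^{-k_{i-1}})$ relative to the intensity of edges. By (\ref{ball}) and mass transport, the blocks within distance $\rho_i$ of such a node in $\cG$ have relative intensity $O(2^{-k_{i-1}/2})$. This is summable. By the Borel--Cantelli lemma, almost surely each loud block $b$ has an index $i_0$ such that, for $i>i_0$, no node covered at stage $i$ is within distance $\rho_i$ of $b$.

Suppose that $b$ belongs to an infinite island, and let $m$ be large. Take $m$ bad blocks, including $b$, which become connected through spare sites when at most $m$ other blocks are added. Blocks are never covered. So each of the $m$ bad blocks is the root of a finite binary tree with at least three nodes, in which the two children of a node are targets of different exits of it, and every leaf is covered. These trees are disjoint because $\cG$ has no cycles. Let $S$ be their union together with the added blocks. It is connected, and at least $3|S|/8$ of its nodes are covered.

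Levels increase along the trees. So the part of $S$ of level at most $k_{i-1}$ is connected in the hypergraph built before stage $i$. By walking around a spanning tree, we can enclose this part in $1+2|S|/\rho_i$ balls of radius $\rho_i$. By (d), at most $M+2M|S|/\rho_i$ nodes of $S$ are covered at stage $i$. If $i>i_0$ there are none unless $|S|\ge\rho_i$. The total number of covered nodes of $S$ is therefore at most
$$Mi_0+3M|S|\sum_{i\ge1}\rho_i^{-1}\le Mi_0+|S|/20.$$
For large $m$ this is a contradiction.
\end{proof}

Choose a root block in each island. Each bad block chooses $d$ spare sites with main leg in it, its \emph{drains}, avoiding the first site on its path to the root.

A block $b$ contains a side leg of at most one drain. Indeed, the owners of all such drains are in the same island. Each drain leads away from the root of that island, so it must be the first site on the path from $b$ to the root. If $b$ is itself bad, then the owner of this drain is in the island of $b$ and is closer to the root.

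\section{Tiling}\label{tiling}

\subsection{Cancelling the charges}

We attach each leg $x$ to a carrier $v$, and write $x\to v$. The legs of a working exit are attached to its owner and to its target highways. Every other leg is attached to its block.

For the legs attached to a good highway, choose integers $z_x$ so that all partial sums of $f_x-z_x$, starting from one end of the highway, lie in $[0,1)$. Let $e_b$ be the total charge of the defects in a block $b$. We will solve the equations
\begin{align}
\sum_{x\to h}(f_x+\xi_x-z_x)&=0&&\text{for each good highway }h,\label{eqh}\\
e_b+\sum_{x\to b}(f_x+\xi_x)+\sum_{x\in b,\ x\not\to b}z_x&=0&&\text{for each loud block }b.\label{eqb}
\end{align}
The left sides are integers, whatever the states. A block lies in at most one good highway. So by (\ref{small}), the left side of the equation for a carrier $v$ has the form
\begin{equation}\label{form}
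y_v+\sum_{x\to v}\xi_x,\qquad y_v=O(D^{2/3}),
\end{equation}
where $y_v$ does not depend on the states.

\begin{lemma}\label{solve}
There is a choice of states satisfying (\ref{eqh}) and (\ref{eqb}) in which every switched site is a working exit.
\end{lemma}

\begin{proof}
First consider the sites which are neither drains nor working exits. Draw their states from $\pi$, so that each $\xi_x$ has mean zero. By Hoeffding's inequality and the local lemma, we can make their total contribution to (\ref{form}) at most $D^{2/3}$ in absolute value in every block.

Next treat the blocks of each island in order of increasing distance from the root. When we reach $b$, the only undetermined terms in its equation are the main legs of its $d$ drains. With $\xi_x=0$ on these legs, the left side is an integer of size $O(D^{2/3})$. By Lemma \ref{patch}, each of these $\xi_x$ can be made $-1$, $0$ or $1$ by an ordinary state. So we can solve the equation. The drains add only $O(1)$ to the equation of any good block.

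It remains to set the working exits. By Lemma \ref{thin} we can call some of them \emph{fine}, so that each good carrier owns between $D^{2/3}$ and $CD^{2/3}$ fine exits, and each node is a target of at most $CD^{2/3}$. The others are \emph{coarse}. Each good carrier has at least $d/2$ coarse exits of each sign.

We proceed by induction on the level $k\ge0$. For a good carrier $v$ of level $k$, the only undetermined terms are the main legs of its own working exits. Let $Y_v$ be the integer value of (\ref{form}) when these terms are zero. The induction hypothesis, which holds for $k=0$, is that $Y_v=O(D^{2/3})$.

Since $d$ is much larger than $D^{2/3}$, we can choose $\lfloor|Y_v|/c_0\rfloor$ coarse exits of $v$ whose sign is that of $Y_v$. Give these the law $\pi'$, and give the other coarse exits the law $\pi$. By Lemma \ref{patch}, the mean contribution of their main legs is within $1$ of $-Y_v$, and \emph{on every side leg $\xi_x$ has mean zero}.

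At most $Cd$ legs of these coarse exits are attached to any one carrier of level $k$ or $k+1$. The sum of their $\xi_x$ deviates from its mean by more than $D^{1/2}$ with probability $p\le2\exp(-cD^{1/4})$, and $\Delta=O(d)$. Use the local lemma to exclude all such deviations. The error left at $v$ is an integer of size at most $D^{1/2}+1$. Cancel it with ordinary states of the fine exits of $v$.

A good highway of level $k+1$ has now received at most $D^{1/2}$ from coarse exits and $O(D^{2/3})$ from fine exits. This bound does not involve the constant in the induction hypothesis, so one constant serves for all levels.
\end{proof}

\subsection{Gluing}

Partition each line into \emph{cells}: the good highways, and the blocks which lie in no good highway. A cell of the second kind has total charge zero by (\ref{eqb}). For a block $b$ inside a good highway $h$, equation (\ref{eqb}) says that the total charge of $b$ is
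$$\sum_{x\in b,\ x\to h}(f_x+\xi_x-z_x).$$
By (\ref{eqh}), the total charge of $h$ is zero as well. Only $O(d)$ legs are attached to $h$. So every subinterval of a cell has charge $O(D)$, however long the cell is.

If an endpoint of a cell falls inside a leg, move it to an end of that leg, so that the whole leg is in the cell of its contact. Retriangulate each ordinary site according to its state. This may lengthen its pins, but by the same amount on both sides. For a switched site, at first only subdivide the legs as its state prescribes, and leave the pins alone. Each cell now has equally many black and white sides. Match them in order, and slide the ends of the blue arcs along the lines until matched sides coincide.

A pin of a switched site lies in a quiet block inside a good shelter. Good shelters are disjoint from good highways, so this block is a cell by itself, and it contains no charge. The two sides of the pin are therefore still matched to each other. Thus the core and wings of the site still form a disk, and we redraw the inside of this disk according to the switched state.

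The result is an edge-to-edge tiling of a plane by hexagons, four at each vertex. Giving each hexagon the regular right-angled shape produces a complete simply connected hyperbolic surface. So the tiling is combinatorially $T_0$.

Locate each new hexagon at the location of an old hexagon of its site. Sites have bounded size, and the matchings have been shifted by $O(D)$. Hence the new and old adjacency graphs are quasi-isometric, with constants depending only on $D$. By Lemma \ref{approx}, the locations define a quasi-isometry $\phi$ from the plane of $T_0$ to $\H$, with absolute constants. Up to bounded error it is determined by $x\in X$, apart from precomposition with a symmetry of $T_0$.

\subsection{Straightening}\label{straight}

The map $\phi$ induces a homeomorphism $\partial\phi$ of circles at infinity. For each geodesic of $T_0$, draw the geodesic joining the images of its endpoints. This family $T(x)$ is a factor.

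Two geodesics of $T(x)$ cross exactly when the corresponding geodesics of $T_0$ do. The geodesics crossing a given one are disjoint from each other, so the order of the crossings is preserved too. Each tile of $T_0$ therefore corresponds to a convex hexagon, and these hexagons fit together around sides and vertices as in $T_0$.

Quasi-isometries with given constants which move a base point a bounded distance have boundary maps in a compact set of homeomorphisms. Apply this at each tile of $T_0$. It follows that the new hexagons belong to a fixed compact family of nondegenerate shapes, and that each lies within a bounded distance of the $\phi$-image of its tile. Map each tile of $T_0$ to its hexagon proportionally along the sides, and extend by coning from the barycenter of the vertices. The resulting map is a proper local homeomorphism of $\H$, hence a homeomorphism. By compactness it is $K$-bi-Lipschitz for an absolute constant $K$. This proves Theorem \ref{main}.

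\begin{proof}[Proof of Corollary \ref{special}]
A flag of $T(x)$ is a vertex, a side and a tile which are mutually incident. It determines a frame at the vertex. If $G=\mathrm{PSL}_2(\R)$, we keep only the positively oriented flags. Let $Y$ be the set of $x$ for which a fixed frame of $\H$ comes from a flag of $T(x)$. This is a cross-section, and the points of $Y$ in the orbit of $x$ correspond to the flags of $T(x)$.

The group $\Gamma$ acts simply transitively on the flags of $T_0$. So changing the base flag defines a free action of $\Gamma$ on $Y$, whose orbits are the intersections of $Y$ with the orbits of $G$. Since $G$ is unimodular, this action preserves the natural probability measure on the cross-section \cite[Section 4]{KPV}. For $y\in Y$, take the homeomorphism constructed above which carries the base flag of $T_0$ to that of $T(y)$. These maps are compatible with changes of base flag, and together they give the isomorphism.
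\end{proof}

Our proof gives an enormous value of $K$, and it treats only one lattice.
\medskip

\noindent{\bf Question.} Which cocompact Fuchsian groups can replace $\Gamma$ in Corollary \ref{special}? Can a torsion-free one?

\section{Right angles}

We prove Theorem \ref{sharp}. The idea is that, in a Poisson factor, geodesics running in different directions share little information about their positions.

Let $Q$ be a regular ideal square with sides $1,2,3,4$ in order. The translations $g_1,g_2$ which pair opposite sides generate a free group with fundamental domain $Q$. The Poisson process is an i.i.d.\ process over this group. Write $H$ for entropy and $I$ for mutual information. Bowen's inequality (\cite[Corollary 1.8]{Bow}, see \cite[Theorem 2.3]{GH}) states that every finite-valued function $A$ of such a process satisfies
\begin{equation}\label{bowen}
I(A;A\circ g_1)+I(A;A\circ g_2)\le H(A).
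\end{equation}
By approximation this holds for every discrete $A$ of finite entropy.

Truncate the four cusps of $Q$ along horocyclic arcs of small length $\eta$. For each geodesic of our set which crosses the truncated side $i$, record the position and angle of the crossing to precision $\delta$, in coordinates respected by $g_1$ and $g_2$. Let $A_i$ be the multiset of records, and let $A=(A_1,\dots,A_4)$. For $i=1,2$, the variables $A$ and $A\circ g_i$ have a common component, whose law is that of $A_i$ and also that of $A_{i+2}$. So (\ref{bowen}) gives
\begin{equation}\label{sides}
\sum_{i=1}^4H(A_i)\le2H(A).
\end{equation}

For $i<j$, let $Z_{ij}$ be the part of $A_i$ coming from geodesics which also cross the truncated side $j$. Let $Z$ be the list of these six variables, and $Z^{(i)}$ the list of the three with an index $i$. Below, $O_\eta(1)$ denotes a quantity which stays bounded as $\delta\to0$, and constants may depend on the intensity of the geodesics.

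Sorting the records into these classes, or converting them from the coordinates of one side to those of another, costs $O_\eta(1)$ entropy per geodesic. A geodesic which crosses only one truncated side must cross one of the horocyclic arcs. By invariance the intensity measure is a multiple of Liouville measure, so the expected number of these is $O(\eta)$. Hence
$$H(A_i)\ge H(Z^{(i)})-O_\eta(1),\qquad H(A)\le H(Z)+C\eta\log(1/\delta)+O_\eta(1).$$

Order the six variables starting with $Z_{13},Z_{24}$, and expand each $H(Z^{(i)})$ by the chain rule, as in the proof of Shearer's inequality. Every variable occurs twice, conditioned on some of its predecessors, and $Z_{24}$ occurs both times with no conditioning. Therefore
$$\sum_iH(Z^{(i)})\ge2H(Z)+2I(Z_{13};Z_{24}).$$
Together with (\ref{sides}), this gives
\begin{equation}\label{upper}
I(Z_{13};Z_{24})\le C\eta\log(1/\delta)+O_\eta(1).
\end{equation}

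Suppose that perpendicular pairs occur with positive probability. By invariance, with some probability $\alpha>0$ there is such a pair close to the axes of $g_1$ and $g_2$. Here $\alpha$ does not depend on $\eta$ or $\delta$. Consider the event that some entry of $Z_{13}$ and some entry of $Z_{24}$ could be the records of two geodesics crossing at an angle within $\delta$ of $\pi/2$. It has probability at least $\alpha$. If $Z_{13}$ and $Z_{24}$ were independent, it would have probability $O_\eta(\delta)$, because each entry of $Z_{13}$ confines the second geodesic to a set of Liouville measure $O_\eta(\delta)$. The data processing inequality now gives
$$I(Z_{13};Z_{24})\ge\alpha\log(1/\delta)-O_\eta(1).$$
This contradicts (\ref{upper}) if we choose first $\eta$ and then $\delta$ small enough.

For the second statement, consider invariant random $K_0$-regular tilings with $K_0$ close to $1$. The number of geodesics meeting a given compact set is uniformly bounded, and the intensity of vertices is uniformly bounded below. So a crossing pair lies close to the two axes with probability at least some fixed $\alpha>0$, and all the constants above are uniform. Fix $\eta$ and $\delta$ which give a contradiction for these constants. As $K_0\to1$ the tiles converge uniformly to the regular hexagon, so for $K_0$ close enough to $1$ all angles are within $\delta$ of $\pi/2$. The same contradiction follows. \qed
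\medskip

\noindent{\bf Question.} What is the least distortion of a hexagon tiling which is a factor of the Poisson process?

\end{document}
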